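# Compactness and stability of the curvature-dimension condition without reversibility bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály and Zhao proved stability and compactness theorems for irreversible $\mathrm{CD}(K,N)$ spaces whose reversibilities obey a common bound. We prove stability with no such bound, under a weaker convergence. We also prove precompactness with no such bound when almost every pair of points is joined by a unique geodesic. In particular, closed Finsler manifolds with $\mathrm{Ric}_N\ge K$, diameter at most $D$ and total mass one are Gromov–Wasserstein precompact, with $\mathrm{CD}(K,N)$ limits. Covering numbers for the symmetrized metric are unbounded in this class. They are replaced by a recurrence inequality.

## 1. Introduction

### Known results

For symmetric distances, stability and compactness of $\mathrm{CD}(K,N)$ are due to Lott–Villani [LV] and Sturm [S]. Gigli–Mondino–Savaré [GMS] treated pointed spaces under a measure-theoretic convergence. Shen–Zhao [SZ] extended Gromov's precompactness theorem to Finsler manifolds of uniformly bounded reversibility.

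The strongest irreversible results I know are those of Kristály–Zhao [KZ], cited here with their arXiv numbering. Call a pointed irreversible metric measure space $(X,d,m,o)$, with $m\neq0$ locally finite, a *forward space* if its closed forward balls are compact and, for some nondecreasing function $\Theta$,
$$d(x,y)\le\Theta(R)\,d(y,x)\qquad\text{whenever } d(o,x),\,d(o,y)\le R .$$
Every forward complete Finsler manifold with a smooth positive measure is a forward space. For spaces **sharing the same $\Theta$**, [KZ] proves two results in the pointed measured Gromov–Hausdorff topology:

* weak $\mathrm{CD}(K,N)$ is stable (Theorems 5.16–5.17);
* for $N<\infty$, the fully supported weak $\mathrm{CD}(K,N)$ spaces with $0<v\le m(B^+_o(1))\le V$ form a compact class (Theorem 5.18).

They also show that precompactness in their topology fails without the common bound (Example 3.2 and Remark 3.13).

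More recently, Yokota [Y] constructed a box distance and a pyramid compactification for asymmetric spaces with separable symmetrization. A pyramid limit is a family of spaces rather than a single space. Example 1 below shows that curvature and diameter bounds do not give box precompactness.

### Definitions

For a Borel set $A$ and $\delta>0$, put
$$\mathcal R(A,\delta)=(m\otimes m)\{(x,y)\in A\times A: d(x,y)<\delta\}.$$
Put also $r(x)=d(o,x)+d(x,o)$ and $X^R=\{r\le R\}$. The triangle inequality gives $d(x,y)\le r(x)+r(y)$.

**Directed spaces.** A *directed space* consists of a Polish space $X$, a point $o$, a nonzero Borel measure $m$ and a lower semicontinuous function $d:X^2\to[0,\infty)$ such that:

* **(D1)** $d$ satisfies the triangle inequality, and $d(x,y)=d(y,x)=0$ if and only if $x=y$;
* **(D2)** every $X^R$ is compact and has finite measure;
* **(D3)** $\mathcal R(A,\delta)>0$ whenever $m(A)>0$ and $\delta>0$.

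Forward spaces are directed spaces. Indeed, their topology is that of the symmetrized metric, which is complete and separable [KZ, §§2–3]. So every set of positive measure has subsets of positive measure and arbitrarily small diameter.

**Convergence.** We write $X_k\to X$ if there is a continuous $\psi:[0,\infty)\to(0,\infty)$ with the following two properties.

1. $Z_k:=\int\psi(r_k)\,dm_k\to Z:=\int\psi(r)\,dm$, and all these numbers are finite.
2. On a standard probability space $(\Omega,\mathbb P)$ there are random points $\xi_k,\xi$ with laws $p_k=\psi(r_k)m_k/Z_k$ and $p=\psi(r)m/Z$ such that, in probability,
$$d_k(\xi_k,\xi_k')\to d(\xi,\xi'),\qquad d_k(o_k,\xi_k)\to d(o,\xi),\qquad d_k(\xi_k,o_k)\to d(\xi,o).$$

Primes denote an independent copy of the whole family. For probability spaces of uniformly bounded diameter and $\psi\equiv1$, this implies convergence in the Gromov–Wasserstein distance of [CM],
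$$\mathrm{GW}(X,Y)=\tfrac12\inf_{\pi}\iint|d_X(x,x')-d_Y(y,y')|\,d\pi(x,y)\,d\pi(x',y'),$$
where $\pi$ ranges over couplings of the two measures.

**Curvature.** Let $K\in\mathbb R$ and $N\in(1,\infty]$. For $0<t<1$, the usual distortion coefficient is
$$\beta_t(\ell)=\Big(\frac{\mathfrak s(t\ell)}{t\,\mathfrak s(\ell)}\Big)^{N-1}\quad(N<\infty),\qquad \beta_t(\ell)=e^{K(1-t^2)\ell^2/6}\quad(N=\infty).$$
Here $\mathfrak s''+\frac K{N-1}\mathfrak s=0$, $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. We set $\beta_t(0)=1$, and $\beta_t=\infty$ from the first positive zero of $\mathfrak s$ onwards.

Let $DC_N$ be McCann's class [KZ, Definition 5.5]. Its members are continuous convex functions $U$ on $[0,\infty)$, of class $C^2$ on $(0,\infty)$, with $U(0)=0$. It contains $s\log s$. Put $\hat U(s)=U(s)/s$ and $\hat U(0)=U'(0)\in[-\infty,\infty)$.

A probability measure $\rho m$ is *admissible* if $\rho$ is bounded and vanishes outside some $X^R$. Let $W(\mu_0,\mu_1)$ be the infimum of $\|d\|_{L^2(\pi)}$ over couplings $\pi$. An *optimal geodesic plan* from $\mu_0$ to $\mu_1$ is an $X$-valued process $(\gamma_t)_{t\in[0,1]}$ with endpoint laws $\mu_0,\mu_1$ such that, with $L=d(\gamma_0,\gamma_1)$,
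$$\mathbb EL^2=W(\mu_0,\mu_1)^2,\qquad d(\gamma_s,\gamma_t)=(t-s)L\quad\text{a.s., for each }s\le t .$$
The triangle inequality then gives $r(\gamma_t)\le r(\gamma_0)+r(\gamma_1)$ a.s.

A directed space satisfies $\mathrm{CD}(K,N)$ if any two admissible measures $\rho_0m,\rho_1m$ are joined by an optimal geodesic plan with marginals $\rho_tm$ satisfying
$$\int U(\rho_t)\,dm\le\mathbb E\Big[(1-t)\,\hat U\Big(\frac{\rho_0(\gamma_0)}{\beta_{1-t}(L)}\Big)+t\,\hat U\Big(\frac{\rho_1(\gamma_1)}{\beta_t(L)}\Big)\Big]\tag{1}$$
for all $U\in DC_N$ and $0<t<1$. On forward geodesic spaces this is exactly the weak $\mathrm{CD}(K,N)$ condition of [KZ], as shown in §2.

### New results

**Theorem 1 (stability).** *Let $K\in\mathbb R$ and $N\in(1,\infty]$. If directed $\mathrm{CD}(K,N)$ spaces converge to a directed space $X$, then $X$ satisfies $\mathrm{CD}(K,N)$.*

For $N>1$ this contains the stability theorems of [KZ]. The common bound $\Theta$ is removed, and distances need only converge in measure.

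**Theorem 2 (precompactness).** *Let $K\in\mathbb R$, $N\in(1,\infty)$ and $v,V,R_0>0$. Let $X_k$ be forward geodesic $\mathrm{CD}(K,N)$ spaces in which $m_k\otimes m_k$-almost every pair is joined by a unique geodesic. Suppose that*
$$o_k\in\operatorname{supp}m_k,\qquad m_k(B^+_{o_k}(1))\le V,\qquad m_k(X_k^{R_0})\ge v .$$
*Then a subsequence converges to a directed $\mathrm{CD}(K,N)$ space.*

Geodesics are always minimal and of constant speed. The uniqueness hypothesis holds in non-branching $\mathrm{CD}(K,N)$ forward spaces, in particular in forward complete Finsler manifolds. The volume hypotheses follow from those of [KZ], with $R_0=1+\Theta(1)$.

**Corollary 3.** *Fix $K\in\mathbb R$, $N\in[2,\infty)$ and $D>0$. Every sequence of closed Finsler manifolds with smooth positive probability measures and*
$$2\le\dim\le N,\qquad \mathrm{Ric}_N\ge K,\qquad \operatorname{diam}\le D$$
*has a subsequence converging in $\mathrm{GW}$ to a directed $\mathrm{CD}(K,N)$ space.*

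Theorem 2 rests on the next two results.

**Theorem 4 (criterion).** *Every sequence in a family $\mathcal F$ of directed spaces has a subsequence converging to a directed space if and only if both of the following hold.*

* **(V)** *$\sup_{\mathcal F}m(X^R)<\infty$ for every $R$, and $\inf_{\mathcal F}m(X^{R_0})>0$ for some $R_0$.*
* **(Q)** *For all $R,\alpha,\delta>0$ there is $\eta>0$ such that $\mathcal R(A,\delta)\ge\eta$ whenever $X\in\mathcal F$, $A\subset X^R$ and $m(A)\ge\alpha$.*

*If $r$ is uniformly bounded on $\mathcal F$, one may take $\psi\equiv1$.*

**Theorem 5 (recurrence).** *Let $X$ be a forward geodesic $\mathrm{CD}(K,N)$ space, $1<N<\infty$, in which almost every pair is joined by a unique geodesic. Let $R,\delta>0$, and let $A\subset X^R$ have positive measure. Put*
$$\kappa=\sqrt{(N-1)\max(-K,0)},\qquad\varepsilon=\frac{m(A)}{m(X^{2R})},\qquad\sigma=\min\Big\{\frac{\varepsilon}{8(N+\kappa R)},\frac\delta{2R}\Big\}.$$
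*Then*
$$\mathcal R(A,\delta)\ge\tfrac18\,e^{-2\kappa R}\,\varepsilon^2\,(\varepsilon\sigma/5)^N\,m(A)^2 .$$

**Scope.** Example 1 shows that the limits in Corollary 3 cannot be taken to be forward spaces. It also shows that the convergence cannot be upgraded to measured Gromov–Hausdorff or box convergence.

The uniqueness hypothesis in Theorem 2 is absent from [KZ, Theorem 5.18]. I do not know whether it can be dropped for forward spaces. Example 2 shows that for directed spaces, $\mathrm{CD}(0,N)$ and (V) alone do not give precompactness. Theorems 1 and 4 need no such hypothesis.

**Sources of ideas.** The weight $\psi$ comes from [GMS], and the separation of topology from distance follows the theory of extended spaces [AES]. Theorem 4 is a directed counterpart of the criteria of Gromov [G] and Greven–Pfaffelhuber–Winter [GPW]. One-sided Lipschitz coordinates are also used in [Y]. Contraction towards both ends of a geodesic appears in Sturm's measure contraction property [S]. The outline of the stability proof is that of [LV, S], with Lemmas 6, 8 and 9 replacing almost isometries.

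## 2. Preliminaries

### Comparison with the definitions of [KZ]

*Curvature.* Suppose $X$ is weak $\mathrm{CD}(K,N)$ in the sense of [KZ]. For admissible endpoints, their inequality with $U=s\log s$ forces the interpolants to be absolutely continuous. Their inequality is then (1), by [KZ, Remark 5.2]. Their limiting convention at maximal diameter agrees with ours by monotone convergence.

Conversely, restrict an optimal geodesic plan in a forward geodesic space to rational times. Since reversibility is bounded on forward balls, almost every sample path extends to a continuous geodesic. This extension is a modification of the process. Thus (1) gives their inequality for continuous compactly supported densities, which suffices by [KZ, Proposition 5.8(iii)].

*Convergence.* Whenever $\sup_km_k(X_k^R)<\infty$ for every $R$, we can choose a positive, continuous, nonincreasing $\psi$ with $\psi(j)\sup_km_k(X_k^{j+1})\le2^{-j}$ for all integers $j\geq 0$. Then
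$$\sup_k\int_{\{r_k\ge j\}}\psi(r_k)\,dm_k\le2^{1-j}.\tag{2}$$

Suppose forward spaces converge as in [KZ], with or without a common $\Theta$. That is, there are Borel pointed $\epsilon_k$-isometries $f_k$, defined on forward balls of radii tending to infinity, with $\epsilon_k\to0$ and $(f_k)_\#m_k\to m$ vaguely. On these balls $|r_k-r\circ f_k|\le2\epsilon_k$. So the volume bounds hold, and we may choose $\psi$ as above.

Extend $f_k$ by the value $o$. By (2), $(f_k)_\#(\psi(r_k)m_k)\to\psi(r)m$ weakly. Skorokhod's theorem and disintegration give $\xi_k,\xi$ with $f_k(\xi_k)\to\xi$ a.s. Since $d$ is continuous, $X_k\to X$. The compact unpointed case follows by choosing base points. A zero limit measure makes the curvature condition vacuous.

### Absolutely continuous couplings

**Lemma 6.** *Let $X$ be a directed space.*

(a) *Let $A$ be Borel. For almost every $x\in A$ and all $\delta>0$, both $\{y\in A:d(x,y)<\delta\}$ and $\{y\in A:d(y,x)<\delta\}$ have positive measure.*

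(b) *For admissible $\mu_0,\mu_1$, the infimum defining $W(\mu_0,\mu_1)$ may be taken over couplings that are absolutely continuous with respect to $m\otimes m$.*

*Proof.* (a) Fix a rational $\delta>0$. The set $A'$ of points of $A$ where the first assertion fails has $\mathcal R(A',\delta)=0$, so it is null by (D3). The second assertion is proved in the same way.

(b) Let both measures be concentrated on $X^R$. Fix $\delta>0$ and $n\ge2$. Call $(x_1,\dots,x_n)$ a *chain* if $d(x_i,x_{i+1})<\delta$ for all $i<n$. By (a), Fubini's theorem and induction, the chains in $A^n$ have positive $\mu_0^{\otimes n}$-measure whenever $\mu_0(A)>0$.

Consider measures $\Lambda\ll\mu_0^{\otimes n}$, concentrated on chains, whose average marginal $\bar\Lambda$ is at most $\mu_0$. There is a maximal one: repeatedly add at least half the supremum of the mass that can still be added, and take the increasing limit.

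For this $\Lambda$ we have $\bar\Lambda=\mu_0$. Otherwise $\mu_0-\bar\Lambda\ge c\mu_0|_A$ for some $c>0$ and some $A$ with $\mu_0(A)>0$. We could then add $c\mu_0^{\otimes n}$ restricted to the chains in $A^n$.

Sample a chain from $\Lambda$ and an independent uniform $i\in\mathbb Z/n$. The law of $(x,x')=(x_i,x_{i+1})$ is a coupling $h\,\mu_0\otimes\mu_0$ of $\mu_0$ with itself, and
$$\|d(x,x')\|_{L^2}\le\delta+2R/\sqrt n .$$
Given any coupling $\pi$ of $\mu_0$ and $\mu_1$, give $(x,x',y)$ the law $h(x,x')\,\mu_0(dx)\,\pi(dx',dy)$. The law of $(x,y)$ is an absolutely continuous coupling of $\mu_0$ and $\mu_1$, and
$$\|d(x,y)\|_{L^2}\le\|d\|_{L^2(\pi)}+\delta+2R/\sqrt n .\qquad\blacksquare$$

## 3. The recurrence inequality

Let $X$ be a forward geodesic $\mathrm{CD}(K,N)$ space with $N<\infty$, and put
$$C(\tau,D)=\tau^{-N}e^{\kappa(1-\tau)D}.$$
Since $e^{-s}\sinh(s)/s$ is decreasing, $\beta_t(\ell)\ge e^{-\kappa(1-t)\ell}$.

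Let $[A_0,A_1]_t$ be the set of time-$t$ points of geodesics from $A_0$ to $A_1$. Apply the Brunn–Minkowski inequality [KZ, Theorem 5.12(i)] with one set shrunk to a point. For $x\in\operatorname{supp}m$ and compact $B\subset\operatorname{supp}m$, it gives
$$\begin{aligned}m(B)&\le C(t,D)\,m([x,B]_t)&&\text{if }d(x,\cdot)\le D\text{ on }B,\\ m(B)&\le C(1-t,D)\,m([B,x]_t)&&\text{if }d(\cdot,x)\le D\text{ on }B.\end{aligned}\tag{3}$$
This is the only use of curvature in this section.

Suppose $X$ is non-branching, meaning that geodesics which agree on a nondegenerate time interval coincide. In (3), take $B$ to be a closed forward ball about $x$ intersected with $\operatorname{supp}m$, and let $t\uparrow1$. This shows that almost every $y$ is an interior point of a geodesic from $x$. Concatenation then shows that the geodesic from $x$ to $y$ is unique. So non-branching implies the uniqueness hypothesis.

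Assume that hypothesis from now on, and write $\gamma^{xy}$ for the unique geodesic from $x$ to $y$. By the Arzelà–Ascoli theorem, the set of pairs with a unique geodesic is Borel, and $(x,y)\mapsto\gamma^{xy}$ is continuous on it. Let $M_D$ be the restriction of $m\otimes m$ to $\{d\le D\}$.

**Lemma 7.** *For $0\le s<t\le1$, the map $T_{s,t}(x,y)=(\gamma^{xy}_s,\gamma^{xy}_t)$ satisfies*
$$(T_{s,t})_\#M_D\le C(t-s,D)\,M_{(t-s)D}.$$

*Proof.* Fix $x\in\operatorname{supp}m$ and a Borel set $E$. Let $B\subset\operatorname{supp}m$ be a compact set of points $y$ such that $d(x,y)\le D$, the geodesic $\gamma^{xy}$ is unique, and $\gamma_t^{xy}\in E$. Then $[x,B]_t\subset E\cap\{d(x,\cdot)\le tD\}$. Now (3), inner regularity and Fubini's theorem prove the case $s=0$. The case $t=1$ is symmetric.

In particular, $T_{0,t}(x,y)$ has a unique geodesic for almost every $(x,y)$. Hence $T_{s,t}=T_{s/t,1}\circ T_{0,t}$ almost everywhere. Finally,
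$$C(t,D)\,C(1-s/t,tD)=C(t-s,D).\qquad\blacksquare$$

*Proof of Theorem 5.* The argument is a quantitative Poincaré recurrence. Put
$$S=\{(x,z)\in X\times A:\ d(o,x)+d(x,z)+d(z,o)\le2R\}.$$
Then $A\times A\subset S\subset X^{2R}\times A$, and $d\le2R$ on $S$. Let $\lambda$ be the normalized restriction of $m\otimes m$ to $S$, so that $\lambda(A\times A)\ge\varepsilon$.

The map $T_{t,1}$ sends $S$ into $S$, because
$$d(o,\gamma^{xz}_t)+d(\gamma^{xz}_t,z)\le d(o,x)+d(x,z).$$
For $0\le t\le\sigma$ we have
$$C(1-t,2R)\le e^{2(N+\kappa R)t}\le e^{\varepsilon/4}\le1+\varepsilon/2 .$$
Lemma 7 therefore gives $(T_{t,1})_\#\lambda\le(1+\varepsilon/2)\lambda$. Hence
$$\lambda\{\gamma_t^{xz}\notin A\}\le(1+\varepsilon/2)(1-\varepsilon)\le1-\varepsilon/2 .$$

Put $n=\lceil4/\varepsilon\rceil\le5/\varepsilon$ and $t_j=j\sigma/n$ for $0\le j<n$. Let $Y$ count the indices $j$ with $\gamma^{xz}_{t_j}\in A$. Then $\mathbb E_\lambda Y\ge n\varepsilon/2\ge2$, so
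$$\mathbb E_\lambda[Y(Y-1)]\ge\tfrac12(\mathbb E_\lambda Y)^2\ge n^2\varepsilon^2/8 .$$
Thus, for some $i<j$, both $\gamma^{xz}_{t_i}$ and $\gamma^{xz}_{t_j}$ lie in $A$ with $\lambda$-probability at least $\varepsilon^2/8$. The distance from the first point to the second is less than $2R\sigma\le\delta$, and $t_j-t_i\ge\varepsilon\sigma/5$. A second application of Lemma 7 gives
$$\frac{\varepsilon^2}8\,m(A)^2\le\frac{\varepsilon^2}8\,(m\otimes m)(S)\le(\varepsilon\sigma/5)^{-N}e^{2\kappa R}\,\mathcal R(A,\delta).\qquad\blacksquare$$

## 4. Proof of Theorem 4

### Sufficiency

Take a sequence $X_k$ in $\mathcal F$. Choose $\psi$ as in (2), or $\psi\equiv1$ if the $r_k$ are uniformly bounded. By (V), after passing to a subsequence, $Z_k\to Z\in(0,\infty)$ and the laws of $r_k$ under $p_k$ are tight.

On each $X_k^R$ the measures $p_k$ and $m_k$ are comparable, uniformly in $k$. So (Q) gives numbers $\eta(\varepsilon,\delta)\in(0,1)$, independent of $k$, such that
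$$p_k(A)\ge\varepsilon\quad\Longrightarrow\quad p_k^{\otimes2}\{(x,y)\in A^2:d_k(x,y)<\delta\}\ge\eta(\varepsilon,\delta).\tag{4}$$

**Step 1: boundedly many points almost determine the distance.** Fix an integer $q\ge1$. By tightness, choose an integer $J$ with $p_k^{\otimes2}\{d_k\ge J/q\}\le1/q$ for all $k$. Put $\eta=\eta(1/(qJ),1/q)$.

Fix $k$ and $y\in X_k$. For $0\le j<J$, set
$$B_j=\{x:j\le q\,d_k(x,y)<j+1\},$$
$$A_j=\big\{x\in B_j:\ p_k\{z\in B_j:d_k(z,x)<1/q\}<\eta\big\}.$$
By (4) and Fubini's theorem, $p_k(A_j)<1/(qJ)$. If $x,z\in B_j$ and $d_k(z,x)<1/q$, then
$$d_k(z,y)-d_k(z,x)>d_k(x,y)-2/q.\tag{5}$$
So, outside a set of pairs $(x,y)$ of measure at most $2/q$, the points $z$ satisfying (5) have $p_k$-measure at least $\eta$.

Choose $n_q$ with $(1-\eta)^{n_q}\le1/q$, and average over $n_q$ independent samples from $p_k$. This yields $n_q$ points of $X_k$ such that, outside a set of pairs of measure at most $3/q$, at least one of them satisfies (5). The number $n_q$ does not depend on $k$.

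**Step 2: coordinates.** List these points, for $q=1,2,\dots$ in turn, as $z_{k,3},z_{k,4},\dots$. Define
$$u_{k,1}=d_k(o_k,\cdot),\qquad u_{k,2}=-d_k(\cdot,o_k),$$
$$u_{k,i}=d_k(z_{k,i},\cdot)-d_k(z_{k,i},o_k)\qquad(i\ge3).$$
Each of these functions vanishes at $o_k$ and satisfies $u(y)-u(x)\le d_k(x,y)$. Hence $\Phi_k=(u_{k,i})_i$ maps $X_k$ into
$$X=\{a\in\mathbb R^{\mathbb N}:\ a_2\le0\le a_1,\ \ a_2\le a_i\le a_1\text{ for all }i\}.$$
This set is Polish in the product topology. Put
$$o=0,\qquad D_n(a,b)=\max_{i\le n}(b_i-a_i)_+,\qquad d=\sup_nD_n .$$
The function $d$ is finite, lower semicontinuous and satisfies (D1). Moreover $d(o,a)=a_1$ and $d(a,o)=-a_2$, so every $X^R$ is compact. By Step 1, for every $\delta>0$,
$$\lim_{n\to\infty}\sup_k\,p_k^{\otimes2}\{|d_k(x,y)-D_n(\Phi_kx,\Phi_ky)|>\delta\}=0.\tag{6}$$

**Step 3: the limit.** Since $r\circ\Phi_k=r_k$, the measures $(\Phi_k)_\#p_k$ are tight. Pass to a subsequence with weak limit $p$, and put $m=Zp/\psi(r)$. Then (D2) holds.

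Skorokhod's theorem and disintegration give $\xi_k\sim p_k$ and $\xi\sim p$ with $\Phi_k(\xi_k)\to\xi$ a.s. The first two coordinates give convergence of the distances from and to the base point. Each $D_n$ is continuous and $D_n\uparrow d$. So (6) gives $d_k(\xi_k,\xi_k')\to d(\xi,\xi')$ in probability.

It remains to check (D3). Let $p(A)>0$. Approximating $1_A$ in $L^1(p)$ by bounded continuous functions shows that $\mathbb E[1_A(\xi)\mid\xi_k]\to1_A(\xi)$ in $L^1$. Let $A_k\subset X_k$ be the set where this conditional expectation exceeds $1/2$. Then $1_{A_k}(\xi_k)\to1_A(\xi)$ in $L^1$. Passing to the limit in (4) gives
$$p^{\otimes2}\{(x,y)\in A^2:d(x,y)<2\delta\}\ge\eta(p(A)/2,\delta)>0 .$$

### Necessity

A convergent sequence has $\sup_km_k(X_k^R)<\infty$ for all $R$, and $\liminf_km_k(X_k^R)>0$ for large $R$. If (V) failed, there would be a sequence with either $m_k(X_k^R)\to\infty$ for some $R$, or $m_k(X_k^k)\to0$. It would have no convergent subsequence.

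Suppose (Q) fails. Then there are $X_k\to X$ and $A_k\subset X_k^R$ with $m_k(A_k)\ge\alpha$ and $\mathcal R(A_k,\delta)\to0$. Along a subsequence, $1_{A_k}(\xi_k)$ converges weakly in $L^2(\Omega)$ to some $g\ge0$ with $\mathbb Eg>0$. The tensor squares converge weakly to $g\otimes g$. Since the distances converge in probability,
$$\mathbb E\big[g\,g'\,1_{\{d(\xi,\xi')<\delta/2\}}\big]=0 .$$
The set $A=\{x:\mathbb E[g\mid\xi=x]>0\}$ therefore has positive measure and $\mathcal R(A,\delta/2)=0$. This contradicts (D3). $\blacksquare$

## 5. Stability

Throughout this section $X_k\to X$. Write $m_k=w_kp_k$ and $m=wp$, where $w_k=Z_k/\psi(r_k)$ and $w=Z/\psi(r)$. Then $w_k(\xi_k)\to w(\xi)$ in probability. For each $R$, the functions $w_k$ are bounded on $X_k^R$ uniformly in $k$.

**Lemma 8.** *For every $f\in L^1(p)$, we have $\mathbb E[f(\xi)\mid\xi_k]\to f(\xi)$ in $L^1$.*

*Proof.* The conclusion is equivalent to the existence of Borel functions $f_k$ with $f_k(\xi_k)\to f(\xi)$ in $L^1$. The set of such $f$ is closed in $L^1(p)$.

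Let $\mathcal B$ be a countable base of $X$ that contains $X$ and is closed under finite intersections. For $B\in\mathcal B$, put
$$g_B(x)=\mathbb E[1_B(\xi)\arctan d(x,\xi)],\qquad g_{B,k}(x)=\mathbb E[1_B(\xi)\arctan d_k(x,\xi_k)].$$
Then $g_{B,k}(\xi_k)\to g_B(\xi)$ in $L^1$. So the conclusion holds for bounded continuous functions of finitely many $g_B$.

It suffices to show that the $g_B$ separate the points of a Borel set $X_0$ of full measure. They then generate its Borel $\sigma$-algebra, so the functions just described are dense in $L^1(p)$.

Choose $X_0$ so that the conclusion of Lemma 6(a) holds at every point of $X_0\cap B$, for every $B\in\mathcal B$. Suppose $x,x'\in X_0$ and $g_B(x)=g_B(x')$ for all $B$. Then $d(x,\cdot)=d(x',\cdot)$ almost everywhere. By the choice of $X_0$, there are $y_j\to x'$ with
$$d(x,y_j)=d(x',y_j)\to0 .$$
Lower semicontinuity gives $d(x,x')=0$. Likewise $d(x',x)=0$, so $x=x'$. $\blacksquare$

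Optimal couplings are usually singular, so convergence for almost every pair does not directly control their cost. The next lemma gives a bound for *all* pairs drawn from a large event. For $\omega,\omega'\in\Omega$, abbreviate $d_k(\xi_k(\omega),\xi_k(\omega'))$ to $d_k(\omega,\omega')$, and similarly for $d$.

**Lemma 9.** *Let $O,O'\subset X$ be open sets with $d>c$ on $O\times O'$, and let $\delta>0$. There are events $G_k$ with $\mathbb P(G_k)\to1$ such that*
$$d_k(\omega,\omega')>c-3\delta\quad\text{whenever }\omega,\omega'\in G_k,\ \xi(\omega)\in O,\ \xi(\omega')\in O'.$$

*Proof.* Put $\eta_k=\big(\mathbb P^{\otimes2}\{|d_k-d|>\delta\}\big)^{1/2}$, so that $\eta_k\to0$. Define
$$S_k(\omega)=\{\alpha\in\Omega:\xi(\alpha)\in O,\ d_k(\alpha,\omega)<\delta\},$$
$$S_k'(\omega)=\{\alpha\in\Omega:\xi(\alpha)\in O',\ d_k(\omega,\alpha)<\delta\}.$$
Then
$$\mathbb P(S_k(\omega))\ge\mathbb P\{\alpha:\xi(\alpha)\in O,\ d(\alpha,\omega)<\delta/2\}-\mathbb P\{\alpha:|d_k-d|(\alpha,\omega)>\delta/2\}.$$
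By Lemma 6(a), the first term is positive for almost every $\omega$ with $\xi(\omega)\in O$. The second tends to zero in $L^1$. The same reasoning applies to $S_k'$. Hence the events
$$G_k=\{\xi\notin O\text{ or }\mathbb P(S_k)>\eta_k\}\cap\{\xi\notin O'\text{ or }\mathbb P(S_k')>\eta_k\}$$
have probability tending to one.

For $\omega,\omega'$ as in the statement, $S_k(\omega)\times S_k'(\omega')$ has measure greater than $\eta_k^2$. It therefore contains a pair $(\alpha,\alpha')$ at which $|d_k-d|\le\delta$. By the triangle inequality,
$$c-\delta<d_k(\alpha,\alpha')<d_k(\omega,\omega')+2\delta .\qquad\blacksquare$$

### Proof of Theorem 1

Let $\mu_i=\rho_im$, $i=0,1$, be admissible and concentrated on $X^R$.

**Step 1: approximating the endpoints.** Take $\mathbb E[\rho_i(\xi)\mid\xi_k=\cdot\,]$, set it to zero outside $X_k^{R+1}$, and normalize it with respect to $m_k$. By Lemma 8 and bounded convergence, the normalizing constants tend to one.

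For large $k$ we obtain admissible measures $\mu_{i,k}=\rho_{i,k}m_k$ on $X_k^{R+1}$ with uniformly bounded densities. They satisfy
$$\rho_{i,k}(\xi_k)\to\rho_i(\xi)\quad\text{and}\quad(\rho_{i,k}w_k)(\xi_k)\to(\rho_iw)(\xi)\qquad\text{in }L^1(\Omega).\tag{7}$$

**Step 2: an upper bound on the cost.** Let $\pi=h\,p\otimes p$ be a coupling of $\mu_0$ and $\mu_1$. Under the probability measure $h(\xi,\xi')\,\mathbb P^{\otimes2}$, we still have $d_k(\xi_k,\xi_k')\to d(\xi,\xi')$ in probability. By (7), the laws of $\xi_k$ and $\xi_k'$ under this measure are within $o(1)$ of $\mu_{0,k}$ and $\mu_{1,k}$ in total variation.

Changing the two points on an event of probability $o(1)$ therefore gives an exact coupling of $\mu_{0,k}$ and $\mu_{1,k}$. Under it, $d_k$ is bounded by $2R+2$, and its law converges to the law of $d$ under $\pi$. Lemma 6(b) now gives
$$\limsup_kW(\mu_{0,k},\mu_{1,k})\le W(\mu_0,\mu_1).\tag{8}$$

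**Step 3: a limit process.** Let $\gamma^k$ be an optimal geodesic plan from $\mu_{0,k}$ to $\mu_{1,k}$ satisfying (1). Denote its densities by $\rho_{t,k}$ and its length by $L_k\le2R+2$. Fix $R'>2R+2$ with $m\{r=R'\}=0$. Every $\rho_{t,k}$ vanishes outside $X_k^{R'}$.

Apply (1) with $U=s\log s$. For fixed $t$, the right side is bounded above uniformly in $k$. Since $w_k$ is uniformly bounded on $X_k^{R'}$, the probability densities
$$g_t^k=(\rho_{t,k}w_k)(\xi_k)$$
on $\Omega$ satisfy $\sup_k\mathbb E[g_t^k\log_+g_t^k]<\infty$. They are thus uniformly integrable. For $t=0,1$ they are uniformly bounded.

Given $\gamma^k$, sample $\omega_t^k\in\Omega$ from $\mathbb P(\,\cdot\mid\xi_k=\gamma_t^k)$, independently for different $t$. Only finitely many times are ever needed at once. Then $\xi_k(\omega_t^k)=\gamma_t^k$ a.s., and $\omega_t^k$ has law $g_t^k\mathbb P$. Put $\zeta_t^k=\xi(\omega_t^k)\in X$. By uniform integrability, the laws of $\zeta_t^k$ are tight for each $t$.

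From now on, take limits in $k$ along a fixed free ultrafilter. By the theorems of Prokhorov and Kolmogorov, the finite-dimensional laws of $(L_k,(\zeta^k_t)_t)$ converge to those of a family $(L,(\zeta_t)_t)$.

By the Dunford–Pettis theorem, $g_t^k$ converges weakly in $L^1(\Omega)$. So $\zeta_t$ has a law of the form $\rho_tm$, and
$$\mathbb E[\varphi(\xi)g_t^k]\to\int\varphi\rho_t\,dm\qquad\text{for every bounded Borel }\varphi.\tag{9}$$
By (7), the endpoint laws are $\mu_0$ and $\mu_1$.

**Step 4: the process is an optimal geodesic plan.** Fix $s<t$, and take $O,O',c,\delta,G_k$ as in Lemma 9. By uniform integrability,
$$\Pr\{\zeta_s^k\in O,\ \zeta_t^k\in O',\ (t-s)L_k<c-3\delta\}\le\mathbb E[(g_s^k+g_t^k)1_{\Omega\setminus G_k}]\to0 .$$
So the law of $(\zeta_s,\zeta_t,(t-s)L)$ gives no mass to the open set $O\times O'\times(-\infty,c-3\delta)$. Since $d$ is lower semicontinuous, countably many such sets cover $\{(x,y,\ell):\ell<d(x,y)\}$. Hence
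$$d(\zeta_s,\zeta_t)\le(t-s)L\quad\text{a.s.}\tag{10}$$
Together with (8), this gives
$$W(\mu_0,\mu_1)^2\le\mathbb E\,d(\zeta_0,\zeta_1)^2\le\mathbb EL^2=\lim_k\mathbb EL_k^2\le W(\mu_0,\mu_1)^2 .$$
Thus $L=d(\zeta_0,\zeta_1)$ a.s., and the endpoint coupling is optimal. The triangle inequality forces equality in (10). In particular, $\rho_t$ vanishes outside $X^{2R}$.

**Step 5: the left side of (1).** Fix $U\in DC_N$ and $0<t<1$. Put $P(b)=bU'(b)-U(b)$, so that $U(s)\ge U'(b)s-P(b)$ for $b>0$. Let $b_n=\min\{n,\max\{1/n,\rho_t\}\}$, a function on $X$. Then
$$\int U(\rho_{t,k})\,dm_k\ge\mathbb E\big[U'(b_n(\xi))\,g_t^k\big]-\mathbb E\big[P(b_n(\xi))\,w_k(\xi_k)\,1_{\{r_k(\xi_k)\le R'\}}\big].$$
By (9) and bounded convergence, the right side tends to
$$\int_{X^{R'}}\big(U'(b_n)\rho_t-P(b_n)\big)\,dm .$$
As $n\to\infty$, the integrand increases to $U(\rho_t)$. At points where $\rho_t=0$, this uses $0\le P(b)\le U(2b)-2U(b)\to0$ as $b\downarrow0$. Therefore
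$$\int U(\rho_t)\,dm\le\lim_k\int U(\rho_{t,k})\,dm_k .$$

**Step 6: the right side of (1).** Let $i\in\{0,1\}$. The densities $g_i^k$ are uniformly bounded, so (7) gives $\rho_{i,k}(\gamma_i^k)-\rho_i(\zeta_i^k)\to0$ in probability.

The laws of $\zeta_i^k$ and $\zeta_i$ are all bounded by one multiple of $p$. Approximating $\rho_i$ in $L^1(p)$ by bounded continuous functions therefore shows that
$$(\rho_{i,k}(\gamma_i^k),L_k)\to(\rho_i(\zeta_i),L)\quad\text{in law}.$$
These variables lie in a fixed compact rectangle. On it, the functions $\hat U(s/\beta_t(\ell))$ and $\hat U(s/\beta_{1-t}(\ell))$ are upper semicontinuous and bounded above.

So the limit of the right sides of (1) for $\gamma^k$ is at most the right side for $\zeta$. Together with Step 5, this proves (1) for $\zeta$. The process $\zeta$ does not depend on $U$ or $t$. $\blacksquare$

### Proof of Theorem 2 and Corollary 3

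For $R\ge1$, inequality (3) with $x=o_k$ and $t=1/(2R)$ gives
$$m_k(X_k^R)\le m_k\{d_k(o_k,\cdot)\le R\}\le(2R)^Ne^{\kappa R}V .$$
So (V) holds, and Theorem 5 then gives (Q). Theorems 4 and 1 prove Theorem 2.

The manifolds in Corollary 3 are non-branching. They are weak $\mathrm{CD}(K,N)$ spaces by Ohta's theorem [O]; see [KZ, Theorem 5.7]. With any base points, Theorem 2 applies with $v=V=1$ and $R_0=2D$. We may take $\psi\equiv1$, and bounded convergence then gives convergence in $\mathrm{GW}$. $\blacksquare$

## 6. Two examples

**Example 1: the weaker topology and the larger class of limits are necessary.** Give $\mathbb R^n/\mathbb Z^n$, $n\ge2$, Lebesgue measure. For $k\ge2$, let $F_k$ be the translation-invariant Randers metric whose unit ball is the Euclidean unit ball centred at $(1-1/k)e_1$. Then $\mathrm{Ric}_n=0$. The unit ball contains a Euclidean ball of radius $1/2$, so the diameter is at most $\sqrt n$. Corollary 3 applies.

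Every vector $v$ satisfies $-F_k(v)/k\le v_1\le2F_k(v)$. Suppose $d_k(x,y)+d_k(y,x)<1/2$, and let $v,v'$ be the displacement vectors of minimizing segments from $x$ to $y$ and back. Then $v_1+v_1'$ is an integer in $(-1,1)$, so it is zero. It follows that $|v_1|<1/(2k)$. Therefore
$$(m\otimes m)\{d_k(x,y)+d_k(y,x)<1/2\}\le1/k .$$

In any subsequential limit, $d(x,y)+d(y,x)\ge1/2$ for almost every pair. So the symmetrized metric of the limit is not separable. In particular, no subsequence converges in the measured Gromov–Hausdorff sense to a forward space, or in the box distance of [Y].

**Example 2: branching can destroy precompactness of directed spaces.** Let $X_n=\mathbb R\times\{1,\dots,n\}$, with base point $(0,1)$. Give it the product of Lebesgue measure and the uniform probability measure. Put
$$d\big((h,j),(h',j')\big)=\big(h'-h+1_{\{j\ne j'\}}\big)_+ .$$
These are directed spaces. They satisfy (V), because $|h|\le r(h,j)\le|h|+2$.

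The set $A=[0,\frac12]\times\{1,\dots,n\}$ has measure $1/2$, while $\mathcal R(A,\frac12)\le1/(4n)$. By the necessity argument in §4, no subsequence converges.

Nevertheless, each $X_n$ satisfies $\mathrm{CD}(0,N)$ for every $N>1$. Let $\pi$ be an optimal coupling of admissible measures $\rho_0m$ and $\rho_1m$. Take $(x,y)\in\operatorname{supp}\pi$, write $x=(h,j)$, $y=(h',j')$ and $\ell=d(x,y)$, and define
$$S_t=(h+t\ell,\,j),\qquad T_t=(h'-(1-t)\ell,\,j').$$
We have $S_0=x$, $T_1=y$ and $d(S_t,T_t)=0$. Follow $S$ until an independent uniform time in $(0,1)$, and follow $T$ afterwards. This is an optimal geodesic plan.

Two such segments, of either type, cannot meet at a time $t\in(0,1)$ with different speeds $\ell\neq\tilde\ell$. If they did, the corresponding pairs would satisfy
$$d(x,\tilde y)^2+d(\tilde x,y)^2\le(t\ell+(1-t)\tilde\ell)^2+(t\tilde\ell+(1-t)\ell)^2<\ell^2+\tilde\ell^2,$$
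contradicting cyclical monotonicity.

So on each line $\mathbb R\times\{j\}$, the pairs (initial height, final height) of all these segments form a monotone set. This set lies on a curve $(a(u),b(u))_{u\in\mathbb R}$, where $a$ and $b$ are nondecreasing and $a(u)+b(u)=u$. In this parameter, the $S$-segments carry the measure $\rho_0(a)a'\,du/n$ and the $T$-segments carry $\rho_1(b)b'\,du/n$.

For $0<t<1$ the map $e=(1-t)a+tb$ is bi-Lipschitz, and
$$\rho_t(e)\,e'=(1-t)\rho_0(a)\,a'+t\rho_1(b)\,b' .$$
Convexity of $U$ gives
$$U(\rho_t(e))\,e'\le(1-t)U(\rho_0(a))\,a'+t\,U(\rho_1(b))\,b' .$$
Integrating and summing over the lines proves (1) with $K=0$.

These spaces are not forward spaces, since $d$ vanishes at some pairs of distinct points.
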